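\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline{\lambda}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\HH}{H}
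\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Top}{top}

\title[Exact formulas for stable envelopes of slices]{Exact Formulas for Stable Envelopes\\ and Classical Multiplication\\ on Slices of the Affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Danilenko computed the stable envelopes for minuscule resolutions of slices of the affine Grassmannian modulo $\hbar^2$ and deduced a formula for multiplication by a divisor. We compute them exactly, for every slice that has a symplectic resolution. In the minuscule case the answer is a sum, over tuples of reduced subwords, of products of rising factorials of affine roots. It gives a polynomial formula for the product of any two stable envelopes. We also extend the divisor formula to all characteristic classes of the tautological bundles and, in intersection cohomology, to arbitrary dominant coweights in all Lie types.
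\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\G$ be a simple group of adjoint type and $\ul=(\lambda_1,\dots,\lambda_l)$ a sequence of dominant coweights. The convolution variety $Y=\Gr^{\ul}$ maps to the affine Grassmannian, and we denote by $X=\Gr^{\ul}_\mu$ the preimage of the transversal slice at a coweight $\mu$. In this introduction $\mu$ is dominant. The torus $\T=\A\times\mathbb{C}^\times_\hbar$ acts on $X$. If all $\lambda_j$ are minuscule, then $X$ is a symplectic resolution. Its fixed points are the sequences $p=(p_1,\dots,p_l)$ with $p_j\in W\lambda_j$ and $\sum p_j=\mu$, and the stable envelopes $\Stab(p)$ of D.~Maulik and A.~Okounkov \cite{MO} form a basis of its localized equivariant cohomology.

The main theorem of I.~Danilenko \cite{Da1} gives multiplication by a divisor in this basis. It is the classical part of the quantum connection computed in \cite{Da2}, and it is derived from the restrictions $\Stab(p)|_q$ modulo $\hbar^2$. We strengthen these results in three ways.

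First, we find the restrictions to all orders in $\hbar$. Choose simple reflections $s_{i_1},\dots,s_{i_N}$ and numbers $N_1\le\dots\le N_l=N$ such that $s_{i_1}\cdots s_{i_{N_j}}\lambda_j=q_j$ for all $j$. They determine affine roots $\beta_1^\vee,\dots,\beta_N^\vee$, see \eqref{EqBeta}. In the minuscule case, for the dominant chamber,
\begin{equation}\label{EqIntro}
\Stab(p)|_q=\sum_{I_1,\dots,I_l}\ \prod_{k=1}^N
\beta_k^\vee(\beta_k^\vee+\hbar)\cdots\bigl(\beta_k^\vee+(m_k-1)\hbar\bigr).
\end{equation}
Here $I_j\subset\{1,\dots,N_j\}$ runs over the reduced subwords for the shortest element of $W$ taking $\lambda_j$ to $p_j$, and $m_k$ is the number of sets $I_j$ containing $k$. This is Corollary~\ref{CorSubwords}. Theorems~\ref{ThmRestriction} and~\ref{ThmMO} give an operator form of \eqref{EqIntro} for every chamber and every slice with a symplectic resolution, minuscule or not.

Second, in the minuscule case we obtain the whole multiplication table:
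\begin{equation*}
\Stab(p)\cup\Stab(p')=\sum_r\Top\bigl(\Phi_p\Phi_{p'}\Phi_r^-\bigr)\Stab(r).
\end{equation*}
The polynomials $\Phi_p,\Phi^-_r$ are sums of the form \eqref{EqIntro}, and $\Top$ extracts one coefficient modulo explicit quadratic relations. No division is involved. This is Theorem~\ref{ThmProducts}.

Third, we remove all assumptions on $\ul$. The variety $X$ may now be singular, and the stable envelope is a map
\[
\Stab\colon (V_{\lambda_1}\otimes\dots\otimes V_{\lambda_l})[\mu]\to\IH^*_\T(X)
\]
from a weight space of a representation of the Langlands dual group. Every $W$-invariant polynomial $\chi$ defines a characteristic class of the $j$th tautological $\G$-bundle $\PP_j$. Theorem~\ref{ThmMain} states that
\begin{equation*}
\chi(\PP_j)\cup\Stab(v)=\Stab\bigl(\overline{Z}{}^{\,j}_\chi\, v\bigr),
\end{equation*}
where the polynomial operator $\overline{Z}{}^{\,j}_\chi$ is read off from the coproduct of the central element attached to $\chi$. These classes generate $\HH^*_\T(Y)$ once $\hbar$ is inverted. Danilenko's theorem is the case of quadratic $\chi$ and minuscule $\ul$.

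Exact formulas were known in special families. For cotangent bundles of flag varieties, C.~Su found the restrictions \cite{Su1} and the structure constants \cite{Su2}. In type $A$ there are weight functions and shuffle formulas \cite{RTV,BR}. For $l=1$ and arbitrary $p,q$, the right side of \eqref{EqIntro} is the formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bi} for a minuscule flag variety. Our extraction of structure constants follows the method of H.~Duan and M.~Willems for Schubert classes \cite{Du,Wi}.

For arbitrary coweights the closest work is that of R.~Bezrukavnikov and M.~Finkelberg \cite{BF} and of V.~Ginzburg and S.~Riche \cite{GR}. They describe the equivariant cohomology of Satake sheaves by Whittaker reduction, and that of their costalks by intertwiners of Verma modules. The principle that characteristic classes correspond to central elements is theirs. Theorem~\ref{ThmMain} is its explicit form in the stable basis, with an independent proof. Our definition of $\Stab$ uses a canonical splitting due to Z.~Yun and X.~Zhu \cite{YZ}, and H.~Nakajima's interpretation of stable envelopes through hyperbolic restriction \cite{N}.

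The argument works on $Y$, where all of $\G$ acts, and has three steps.
\begin{itemize}
\item The stable envelopes of all slices are restrictions of classes $\bS(v)$ on $Y$. We show in Theorem~\ref{ThmWeyl} that a simple reflection acts on them by a binomial series in one Chevalley generator:
\[
s_i\cdot\bS(v)=\bS\bigl((1-\hbar e_i)^{-\alpha_i^\vee/\hbar}\,v\bigr).
\]
On slices the corresponding operators form the dynamical Weyl group \cite{BrF} and have poles. On $Y$ they are polynomial.
\item We make the first entry of a fixed point dominant by reflections and then remove it. Repeating this computes the restrictions.
\item Both moves are induced by homomorphisms of Verma modules, so they commute with the center. This computes the characteristic classes.
\end{itemize}

\subsection{Structure}

Section~\ref{SecSlices} fixes notation and states the results that we quote. Section~\ref{SecEnvelopes} contains the main theorems. Three geometric propositions are proved in Appendix~\ref{SecAppendix}.

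\section{Slices of the affine Grassmannian}\label{SecSlices}

\subsection{Representation-theoretic notation}

As in \cite{Da1}, roots and weights of $\G$ carry a check, while coroots and coweights do not.
\begin{itemize}
\item $\A\subset\G$ is a maximal torus, $\mathbf{N}$ is the unipotent radical of a Borel subgroup containing it, and $\C$ is the dominant chamber. We put $\mathfrak a=X_*(\A)\otimes\Q$.
\item $W$ is the Weyl group, with simple reflections $s_i$ and longest element $w_0$.
\item $\alpha_i$ and $\alpha_i^\vee$ are the simple coroots and roots. The half-sums of the positive ones are $\rho$ and $\rho^\vee$. We put $Q_+=\sum\Z_{\ge0}\alpha_i$ and write $\nu\le\nu'$ if $\nu'-\nu\in Q_+$.
\item $K$ is the invariant form on $\mathfrak a$ with $K(\alpha,\alpha)=2$ for short coroots.
\item $\mathfrak g^\vee$ is the Lie algebra of the split dual group $\G^\vee$ over $\Q$, and $\mathfrak n\subset\mathfrak g^\vee$ is the sum of its positive root spaces. Enveloping algebras are denoted by $\mathcal U$.
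\item $V_\lambda$ is the irreducible representation of $\G^\vee$ with highest vector $v_\lambda$, and $v_\lambda^*\in V_\lambda^*$ is the dual lowest vector. The weight spaces of a representation $U$ are $U[\nu]$. Representations of $\G^\vee$ are finite-dimensional.
\item For $g\in\mathcal U(\mathfrak g^\vee)$, the operator $g^{[j,j']}$ is its action through the coproduct on the factors $j,\dots,j'$ of a tensor product.
\end{itemize}

We need the following consequence of \cite[Theorem 2.1]{PRV}.

\begin{lemma}\label{LemPRV}
Fix a representation $U$. If $\xi$ is sufficiently dominant, then for every weight vector $u\in U[\nu]$ there is a morphism $V_\xi^*\otimes V_{\xi+\nu}\to U$ sending $v_\xi^*\otimes v_{\xi+\nu}$ to $u$.
\end{lemma}

\subsection{Classical constructions}

Let $\OO=\mathbb{C}[[t]]$, $\K=\mathbb{C}((t))$ and $\Gr=\G(\K)/\G(\OO)$. The torus $\T=\A\times\mathbb{C}^\times_\hbar$ acts on $\Gr$, and $t$ has weight $\hbar$. The fixed points are $[\nu]=t^\nu\G(\OO)$. We use the orbits
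\[
\Gr^\lambda=\G(\OO)[\lambda],\qquad
\Gr_\mu=\G_1[\mu],\qquad
\Attr_\nu=\mathbf N(\K)[\nu],
\]
where $\G_1$ is the kernel of the evaluation $\G(\mathbb{C}[t^{-1}])\to\G$ at infinity. Loop rotation contracts $\Gr_\mu$ to $[\mu]$. The orbit $\Attr_\nu$ is the attracting set of $[\nu]$ for $\C$. Its closure is $\bigcup_{\nu'\le\nu}\Attr_{\nu'}$, and $\overline{\Gr^\lambda}\subset\overline{\Attr}_\lambda$ for dominant $\lambda$ \cite[\S3]{MV}.

For a sequence $\ul$ of dominant coweights put
\[
Y=\Gr^{\ul}=\bigl\{(L_1,\dots,L_l)\in\Gr^l\ \big|\
L_j=g_j\G(\OO),\ \ g_{j-1}^{-1}L_j\in\overline{\Gr^{\lambda_j}}\bigr\},
\]
where $g_0=1$. Let $m\colon Y\to\Gr$ be the map to $L_l$, and put
\[
X=\Gr^{\ul}_\mu=m^{-1}(\Gr_\mu),\qquad
V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_l}.
\]
From now on $\mu$ is any weight of $V$, and the chamber is always $\C$. By the action of $W$, this is equivalent to taking $\mu$ dominant and the chamber arbitrary.

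\subsection{Fixed points and symplectic resolutions}

We record a fixed point of $Y$ by its increments $q=(q_1,\dots,q_l)$. Thus $q_j$ is a weight of $V_{\lambda_j}$, and $L_j=[\Sigma_j(q)]$ with $\Sigma_j(q)=q_1+\dots+q_j$. We write $|q|=\Sigma_l(q)$, so that $q\in X$ if and only if $|q|=\mu$.

We call $q$ \textbf{extremal} if $q_j\in W\lambda_j$ for all $j$. Such a point is a smooth point of $Y$. We call $X$ \textbf{resolved} if the $\lambda_j$ are fundamental and all fixed points of $X$ are extremal. For fundamental $\lambda_j$, the affine slice $m(X)$ has a symplectic resolution exactly when $X$ is resolved, and then $X$ is such a resolution \cite[Theorem 2.9]{KWWY}. This always happens when the $\lambda_j$ are minuscule.

\subsection{Geometric Satake correspondence}

All sheaves have coefficients in $\Q$, and intersection complexes are normalized to be perverse. We use the following results of \cite[\S\S3--7]{MV}, applied to the opposite Borel subgroup.

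Global cohomology is a tensor equivalence from $\G(\OO)$-equivariant perverse sheaves on $\Gr$ to representations of $\G^\vee$. These sheaves are also equivariant for loop rotation. We write $\F_U$ for the sheaf with $\HH^*(\F_U)=U$. Then $\F_{V_\lambda}=\IC(\overline{\Gr^\lambda})$ and $\F_V=m_*\IC_Y$. The cohomology with supports $\HH^*_{\Attr_\nu}(\F_U)$ is concentrated in degree
\[
d_\nu=-\langle2\rho^\vee,\nu\rangle,
\]
and the maps
\[
\HH^{d_\nu}_{\Attr_\nu}(\F_U)\xleftarrow{\ \sim\ }
\HH^{d_\nu}_{\overline{\Attr}_\nu}(\F_U)\longrightarrow U
\]
identify it with $U[\nu]$.

The tensor structure comes from the fusion family over $\mathbb A^2$. Its fiber is $\Gr\times\Gr$ off the diagonal and the twisted product $\Gr\,\widetilde\times\,\Gr$ on the diagonal. The cohomology of the fibers, with coefficients in the external product of two sheaves, is constant over $\mathbb A^2$. Off the diagonal it is computed by the K\"unneth formula.

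We take $v_\lambda$ to be the unit class. Degrees have constant parity on each component of $\Gr$, so Koszul signs are overall signs. We fix them so that a tensor product of unit classes is the unit class.

\section{Stable Envelopes}\label{SecEnvelopes}

\subsection{Preliminaries on Equivariant Cohomology}

We view $R=\HH_\T^*(pt)$ as the ring of polynomials in $a\in\mathfrak a$ and $\hbar$. It carries an action of $W$ and the shifts
\[
(\tau_\nu g)(a,\hbar)=g(a+\hbar\nu,\hbar),\qquad w\tau_\nu=\tau_{w\nu}w.
\]
We use the rising factorials
\[
(y)_n=y(y+\hbar)\cdots(y+(n-1)\hbar),\qquad (y)_0=1.
\]
A class is supported on a closed set if it vanishes on the complement. The next lemma is the splitting of \cite[Lemma 2.2]{YZ}, in dual form and with loop rotation.

\begin{lemma}\label{LemSplitting}
For $u\in U[\nu]$ there is a unique class $\bS(u)\in\HH_\T^{d_\nu}(\F_U)$ which is supported on $\overline{\Attr}_\nu$ and has non-equivariant image $u$. The resulting map
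\[
\bS\colon R\otimes U\to\HH^*_\T(\F_U)
\]
is an isomorphism, natural in $U$. If $C$ is a closed union of orbits $\Attr_\nu$, then the classes supported on $C$ are spanned over $R$ by the spaces $\bS(U[\nu])$ with $\Attr_\nu\subset C$.
\end{lemma}

\begin{proof}
Concentration in one degree gives $\HH^*_{\T,\Attr_\nu}(\F_U)=R\otimes U[\nu]$. On a component of $\Gr$ all $d_\nu$ have the same parity, so the long exact sequences for supports break into short exact sequences. Hence $\HH^*_{\T,C}(\F_U)$ embeds in $\HH^*_\T(\F_U)$ and has a filtration with quotients $R\otimes U[\nu]$, $\Attr_\nu\subset C$. Since $d_{\nu'}>d_\nu$ for $\nu'<\nu$, the part of degree $d_\nu$ for $C=\overline{\Attr}_\nu$ is exactly $U[\nu]$. This defines $\bS$ and splits all the filtrations.
\end{proof}

In particular we have classes $\bS(v)\in\IH^*_\T(Y)$ for $v\in V$. For an extremal point $q$ we put
\[
\phi_q(v)=\bS(v)|_q\in R.
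\]
We regard $\phi_q$ as an element of $R\otimes V^*$, where $W$ and $\tau_\nu$ act on the first factor only. The support condition gives
\begin{equation}\label{EqVanishing}
\phi_q(V[\nu])=0\quad\text{unless }\nu\ge|q|.
\end{equation}

\subsection{Stable Envelopes}

\subsubsection{Definition}

Let $X^+\subset X$ be the closed set of points that have a limit along $\C$. The product of the repelling weights of the orbit $\G(\OO)[\mu]$ at $[\mu]$ is
\[
E_\mu=\prod_{\alpha^\vee<0}\ \prod_{0\le n<\langle\alpha^\vee,\mu\rangle}(\alpha^\vee+n\hbar).
\]
It is non-zero modulo $\hbar$, and it equals $1$ for dominant $\mu$. The following proposition is proved in the Appendix.

\begin{proposition}\label{PropSlice}
\leavevmode
\begin{enumerate}
\item The $R$-module $\IH_\T^*(X)$ is free. For $v\in V[\nu]$ we have $\bS(v)|_X=0$ unless $\nu\ge\mu$.
\item There is a unique linear map $\Stab\colon V[\mu]\to\IH^0_\T(X)$ such that
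\[
\bS(v)|_X=E_\mu\Stab(v).
\]
It is an isomorphism onto the space of classes of degree $0$ supported on $X^+$. Its $R$-linear extension is an isomorphism after localization.
\end{enumerate}
\end{proposition}

Theorem~\ref{ThmMO} will identify this map with the usual stable envelope when $X$ is resolved.

If $l=1$ and the slice is taken at $\nu\in W\lambda$, then $X$ is a point. So there is a unique vector $v_\nu\in V_\lambda[\nu]$ with
\begin{equation}\label{EqExtremal}
\phi_\nu(v_\nu)=E_\nu .
\end{equation}
For $\nu=\lambda$ it is the unit class. For an extremal point $p$ we put $v_p=v_{p_1}\otimes\dots\otimes v_{p_l}$.

\subsubsection{First properties}

We can append a last step to a convolution variety, or remove a dominant first step. The proof is again in the Appendix.

\begin{proposition}\label{PropSteps}
\leavevmode
\begin{enumerate}
\item For dominant $\lambda$, the $R$-linear map
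\[
\HH^*_\T(\F_U)\to\HH^*_\T(\F_{U\otimes V_\lambda}),\qquad
\bS(u)\mapsto\bS(u\otimes v_\lambda),
\]
commutes with the action of $W$ induced by the normalizer of $\A$.
\item If $q=(\lambda_1,q')$ is extremal, then
\begin{equation}\label{EqStrip}
\phi_q=v_{\lambda_1}^*\otimes\tau_{\lambda_1}\phi_{q'} .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Action of the Weyl group}

The action of $W$ on $\HH^*_\T(\F_U)$ is semilinear over $R$. At extremal points it satisfies $(w\cdot\gamma)|_q=w(\gamma|_{w^{-1}q})$.

\begin{theorem}\label{ThmWeyl}
For each $i$ there is a non-zero root vector $e_i\in\mathfrak g^\vee$ of weight $\alpha_i$ such that, for every representation $U$ and every $u\in U$,
\[
s_i\cdot\bS(u)=\bS\bigl(B_i(\alpha_i^\vee)u\bigr),
\qquad\text{where}\quad
B_i(y)=\sum_{n\ge0}(y)_n\frac{e_i^n}{n!}=(1-\hbar e_i)^{-y/\hbar}.
\]
\end{theorem}

\begin{proof}
Define $\Theta_U\colon U\to R\otimes U$ by $s_i\cdot\bS(u)=\bS(\Theta_Uu)$. This map is natural in $U$. Fix any non-zero root vector $e$ of weight $\alpha_i$.

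\smallskip\noindent\textbf{Supports.}
By the Iwasawa decomposition in rank one, $\bigcup_{n\in\Z}\Attr_{\nu+n\alpha_i}$ is an orbit of the group generated by $\mathbf N(\K)$ and the $i$th root subgroup $\mathbf{SL}_2(\K)$. So the union of the $\Attr_{\nu'}$ with $\nu'\in\nu+\Z\alpha_i-Q_+$ is stable under a representative of $s_i$. It is also closed. By Lemma~\ref{LemSplitting}, $\Theta_U$ sends a vector of weight $\nu$ to a combination of vectors with weights in $\nu+\Z\alpha_i-Q_+$.

\smallskip\noindent\textbf{The map $\Theta$ is a series in $e$.}
The weights of $V_\xi^*$ lie in $-\xi+Q_+$. Hence only the weights $-\xi+n\alpha_i$, $n\ge0$, occur in $\Theta v_\xi^*$, and
\[
\Theta v_\xi^*=\sum_n c_{\xi,n}\,e^nv_\xi^*,\qquad c_{\xi,n}\in R.
\]
Since $ev_\eta=0$, Proposition~\ref{PropSteps}(1) gives, for every dominant $\eta$,
\[
\Theta(v_\xi^*\otimes v_\eta)=(\Theta v_\xi^*)\otimes v_\eta
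=\sum_nc_{\xi,n}\,e^n(v_\xi^*\otimes v_\eta).
\]
By Lemma~\ref{LemPRV} and naturality, $\Theta_U=\sum_n c_{\xi,n}e^n$ for sufficiently dominant $\xi$. The non-zero powers of a nilpotent operator are linearly independent. Applying the last formula to direct sums, we find one series $\sum c_ne^n$, $c_n\in R$, which equals $\Theta_U$ for all $U$.

\smallskip\noindent\textbf{The coefficients.}
Choose a dominant $\lambda$ with $\langle\alpha_i^\vee,\lambda\rangle=n$. By \eqref{EqExtremal},
\[
\bigl(s_i\cdot\bS(v_{s_i\lambda})\bigr)\big|_{\lambda}
=s_i(E_{s_i\lambda})=(\alpha_i^\vee)_n .
\]
By \eqref{EqVanishing} the left side is $c_n\langle v_\lambda^*,e^nv_{s_i\lambda}\rangle$. Thus $c_n=\kappa_n(\alpha_i^\vee)_n/n!$ with $\kappa_n\in\Q^\times$ and $\kappa_0=1$. Rescale $e$ so that $\kappa_1=1$, and call the result $e_i$.

The relation $s_i^2=1$ and semilinearity give
\[
\Bigl(\sum_n\kappa_n(-\alpha_i^\vee)_n\frac{e_i^n}{n!}\Bigr)
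\Bigl(\sum_n\kappa_n(\alpha_i^\vee)_n\frac{e_i^n}{n!}\Bigr)=1 .
\]
On the hyperplane $\alpha_i^\vee=-\hbar$ this reads $\bigl(\sum_n\kappa_n\hbar^ne_i^n\bigr)(1-\hbar e_i)=1$. Therefore $\kappa_n=1$ for all $n$.
\end{proof}

We use these Chevalley generators from now on. Restricting the theorem to $s_iq$ and applying $s_i$ gives the recursion
\begin{equation}\label{EqReflect}
\phi_q=(s_i\phi_{s_iq})\circ B_i(-\alpha_i^\vee).
\end{equation}

\subsection{Stable Envelopes restrictions}

\subsubsection{General case}

A \textbf{word} is a sequence $(i_1,\dots,i_N)$ cut into $l$ possibly empty blocks by numbers $0=N_0\le N_1\le\dots\le N_l=N$. We write $j(k)$ for the number of the block containing the position $k$. It is a \textbf{word for $q$} if
\[
s_{i_1}\cdots s_{i_{N_j}}\lambda_j=q_j\qquad\text{for all }j.
\]
Every extremal point has such a word, and we do not require it to be reduced. Its affine roots are
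\begin{equation}\label{EqBeta}
\beta_k^\vee=\tau_{\Sigma_{j(k)-1}(q)}\bigl(s_{i_1}\cdots s_{i_k}\alpha_{i_k}^\vee\bigr),
\qquad 1\le k\le N.
\end{equation}

\begin{theorem}\label{ThmRestriction}
Let $\ul$ be arbitrary and let $q$ be extremal. For any word for $q$ and any $v\in V$,
\[
\bS(v)|_q=\Bigl\langle v_{\lambda_1}^*\otimes\dots\otimes v_{\lambda_l}^*,\
B_{i_N}(\beta_N^\vee)^{[j(N),l]}\cdots B_{i_1}(\beta_1^\vee)^{[j(1),l]}\,v\Bigr\rangle .
\]
For $v\in V[\mu]$ and $|q|=\mu$, this polynomial equals $E_\mu\Stab(v)|_q$.
\end{theorem}

\begin{proof}
We use induction on $N+l$. For $l=0$ there is nothing to prove.

Suppose $N_1>0$. Deleting the first letter gives a word for $s_{i_1}q$, whose affine roots are $s_{i_1}\beta_k^\vee$, $k\ge2$. Since $\beta_1^\vee=-\alpha_{i_1}^\vee$, the formula follows from \eqref{EqReflect}.

Suppose $N_1=0$. Then $q=(\lambda_1,q')$, and none of the operators acts on the first factor. The same letters form a word for $q'$, whose affine roots are $\tau_{-\lambda_1}\beta_k^\vee$. The formula follows from \eqref{EqStrip}.
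\end{proof}

Modulo $\hbar$ the operator $B_i(y)$ becomes $\exp(ye_i)$, the exponential solution of the Yang--Baxter equation studied in \cite{FK}. It acts on each tensor factor separately. Since $(i_1,\dots,i_{N_j})$ is a word for the point $q_j$ of $\Gr^{\lambda_j}$, the theorem gives
\begin{equation}\label{EqModH}
\phi_q\equiv\phi_{q_1}\otimes\dots\otimes\phi_{q_l}\mod\hbar .
\end{equation}

\subsubsection{Symplectic resolutions}

Let $X$ be resolved. We choose the polarization $\epsilon$ for which $\epsilon_p$ is the product of the repelling $\A$-weights of $T_pX$. Other polarizations only change signs. By \cite[Theorem 3.3.4]{MO}, the stable envelope $\Stab_\C^\epsilon(p)$ is a class of cohomological degree $\dim X$, that is, of degree $0$ in our normalization. It is supported on $X^+$, and its normalization and degree conditions give
\begin{equation}\label{EqMO}
\Stab_\C^\epsilon(p)|_q\equiv\delta_{p,q}\,\epsilon_p\mod\hbar .
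\end{equation}

\begin{theorem}\label{ThmMO}
If $X$ is resolved, then $\Stab(v_p)=\Stab_\C^\epsilon(p)$ for all $p\in X^\A$. Hence Theorem~\ref{ThmRestriction} gives all restrictions of all stable envelopes of $X$.
\end{theorem}

\begin{proof}
The vectors $v_p$ form a basis of $V[\mu]$. The classes $\Stab_\C^\epsilon(p)$ lie in $\Stab(V[\mu])$ by Proposition~\ref{PropSlice}. By \eqref{EqMO} they form a basis of this space, and its elements are determined by their restrictions modulo $\hbar$. So it is enough to check \eqref{EqMO} for $\Stab(v_p)$.

By \eqref{EqModH} and \eqref{EqVanishing}, $\phi_q(v_p)$ vanishes modulo $\hbar$ unless $q_j\le p_j$ for all $j$. As $|q|=|p|$, this forces $q=p$. In that case we get $\prod_jE_{p_j}$, which modulo $\hbar$ is the product of the repelling $\A$-weights of $T_pY$. The space $T_pY$ is the sum of $T_pX$ and the tangent space of $\G(\OO)[\mu]$ at $[\mu]$, see \eqref{EqChart}. So this product is $E_\mu\epsilon_p$ modulo $\hbar$, and we divide by $E_\mu$.
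\end{proof}

We write $\Stab(p)$ for these classes.

\subsubsection{Minuscule case}

Let all $\lambda_j$ be minuscule. For any word and any fixed point $p$ of $Y$, let $\mathcal I(p)$ be the set of tuples $I=(I_1,\dots,I_l)$ such that
\begin{itemize}
\item $I_j\subset\{1,\dots,N_j\}$;
\item $(i_k)_{k\in I_j}$ is a reduced word for the shortest $w\in W$ with $w\lambda_j=p_j$.
\end{itemize}
Put $m_k(I)=\#\{j\mid k\in I_j\}$ and
\[
\Phi_p(y_1,\dots,y_N)=\sum_{I\in\mathcal I(p)}\ \prod_{k=1}^N(y_k)_{m_k(I)}
\ \in\ \Z_{\ge0}[y_1,\dots,y_N,\hbar].
\]

\begin{corollary}\label{CorSubwords}
For any fixed points $p,q$ of $Y$ and any word for $q$,
\[
\bS(v_p)|_q=\Phi_p(\beta_1^\vee,\dots,\beta_N^\vee).
\]
For $p,q\in X$ this equals $E_\mu\Stab(p)|_q$.
\end{corollary}

\begin{proof}
In a minuscule representation $e_iv_\nu=0$ unless $\langle\alpha_i^\vee,\nu\rangle=-1$. In the latter case \eqref{EqReflect} and \eqref{EqVanishing} give
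\[
E_\nu=-\alpha_i^\vee\, s_i\bigl(\phi_{s_i\nu}(e_iv_\nu)\bigr).
\]
By definition $E_\nu=-\alpha_i^\vee s_i(E_{s_i\nu})$, so $e_iv_\nu=v_{s_i\nu}$.

Since $e_i^2=0$ on each factor, $(e_i^n/n!)^{[j,l]}$ is the sum over $n$-element subsets of $\{j,\dots,l\}$ of the operators that apply $e_i$ to the chosen factors. Expand Theorem~\ref{ThmRestriction} in this way, and let $I_j$ be the set of positions at which the factor $j$ is chosen. A term is non-zero only if, for each $j$, these operators raise $v_{p_j}$ to $v_{\lambda_j}$. This happens exactly when $I\in\mathcal I(p)$, and the term is then $\prod_k(\beta_k^\vee)_{m_k(I)}$.
\end{proof}

\begin{example}
Let $\G=\mathbf{SO}_5$, with $\alpha_1^\vee=a_1-a_2$ and $\alpha_2^\vee=a_2$, and let $\omega=(1,0)$ be the minuscule coweight. Then $\Gr_0^{(\omega,\omega)}$ is the cotangent bundle of the three-dimensional quadric. For $q=(-\omega,\omega)$ take the word $(1,2,1\,|\,1,2,1)$. We have
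\[
\beta_1^\vee=a_2-a_1,\quad \beta_2^\vee=-a_1,\quad
\beta_3^\vee=-a_1-a_2,\quad \beta_{7-k}^\vee=-\beta_k^\vee-\hbar .
\]
For $p=(\omega,-\omega)$ the set $I_1$ is empty and $I_2$ spells $(1,2,1)$. Therefore
\begin{align*}
\Stab(p)|_q
&=\beta_1^\vee\beta_2^\vee(\beta_3^\vee+\beta_4^\vee+\beta_6^\vee)
+(\beta_1^\vee+\beta_3^\vee+\beta_4^\vee)\beta_5^\vee\beta_6^\vee\\
&=-\hbar(a_1^2-a_2^2)+\hbar^2a_1-\hbar^3 .
\end{align*}
\end{example}

\subsection{Classical Multiplication}

\subsubsection{Characteristic classes}

We return to arbitrary $\ul$. The quotient of $\G(\K)$ by the kernel of $\G(\OO)\to\G$ is a $\T$-equivariant principal $\G$-bundle over $\Gr$. Let $\PP_j$ be its pullback to $Y$ by $L_j$, where $L_0=[0]$. A polynomial $\chi\in\Q[\mathfrak a]^W$ defines a class $\chi(\PP_j)\in\HH^*_\T(Y)$. An element $(h,z)\in\T$ sends $t^\nu$ to $t^\nu h\,\nu(z)$, so
\begin{equation}\label{EqCharacteristic}
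\chi(\PP_j)|_q=\chi\bigl(a+\hbar\Sigma_j(q)\bigr).
\end{equation}

The following proposition, proved in the Appendix, shows that these classes suffice.

\begin{proposition}\label{PropGeneration}
The classes $\chi(\PP_j)$ generate $\HH_\T^*(Y)[\hbar^{-1}]$ as an $R[\hbar^{-1}]$-algebra. If all $\lambda_j$ are minuscule, then $\HH^*_\T(Y)\to\HH^*_\T(X)$ is surjective.
\end{proposition}

\subsubsection{Main result on classical multiplication}

For $x\in\mathfrak a$ let $M_x$ be the Verma module of $\mathfrak g^\vee$ generated by a \emph{lowest} vector $1_x$ of weight $x+\rho$. Let $\chi$ be homogeneous of degree $d$. By the Harish-Chandra isomorphism there is a unique central element $z_\chi\in\mathcal U(\mathfrak g^\vee)$ that acts on every $M_x$ by $\chi(x)$. Ordering the first leg of its coproduct by the Poincar\'e--Birkhoff--Witt theorem, we get a finite expansion
\[
z_\chi(1_x\otimes u)=\sum_b n_b1_x\otimes g_b(x)u ,
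\]
valid for all $u$ in all representations. Here $n_b\in\mathcal U(\mathfrak n)$ and $g_b\in\Q[\mathfrak a]\otimes\mathcal U(\mathfrak g^\vee)$ have opposite weights.

Let $\psi$ be the character of $\mathfrak n$ with $\psi(e_i)=\hbar^{-1}$. Let $n\mapsto\widehat n$ and $n\mapsto\overline n$ be the anti-automorphisms of $\mathcal U(\mathfrak n)[\hbar^{\pm1}]$ given on $e\in\mathfrak n$ by $\widehat e=\psi(e)-e$ and $\overline e=-e$. Define operators on $R\otimes V$ by
\begin{equation}\label{EqZ}
Z_\chi^j=\hbar^d\sum_b\widehat n_b^{\,[1,l]}\;g_b(a/\hbar)^{[1,j]},
\qquad
\overline Z{}_\chi^{\,j}=\hbar^d\sum_b\overline n_b^{\,[1,l]}\;g_b(a/\hbar)^{[1,j]} .
\end{equation}
They are polynomial in $a$ and $\hbar$, because $z_\chi$ has filtration degree $d$. The operator $\overline Z{}_\chi^{\,j}$ preserves weights, and $Z_\chi^j-\overline Z{}_\chi^{\,j}$ strictly lowers them.

\begin{theorem}\label{ThmMain}
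For arbitrary dominant coweights $\lambda_1,\dots,\lambda_l$, every homogeneous $\chi\in\Q[\mathfrak a]^W$ and every $0\le j\le l$,
\begin{align*}
\chi(\PP_j)\cup\bS(v)&=\bS\bigl(Z_\chi^j\,v\bigr)
&&\text{in }\IH^*_\T(Y),\quad v\in V,\\
\chi(\PP_j)\cup\Stab(v)&=\Stab\bigl(\overline Z{}_\chi^{\,j}\,v\bigr)
&&\text{in }\IH^*_\T(X),\quad v\in V[\mu].
\end{align*}
\end{theorem}

\begin{proof}
The second formula follows from the first by Proposition~\ref{PropSlice}: the terms of weight below $\mu$ vanish on $X$, and $E_\mu$ can be cancelled. We prove the first formula.

\smallskip\noindent\textbf{Two commutation relations.}
Fix $a\in\mathfrak a$ and a rational $\hbar\ne0$. Put $x=a/\hbar$ and write $Z^j(a)$ for the value of $Z^j_\chi$. The module $M_x\otimes V$ is free over $\mathcal U(\mathfrak n)$ on $1_x\otimes V$. So $v\mapsto1_x\otimes v$ identifies $V$ with the space of coinvariants
\[
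(M_x\otimes V)\Big/\sum_{e\in\mathfrak n}(e-\psi(e))(M_x\otimes V),
\]
in which $n1_x\otimes v=1_x\otimes\widehat nv$. Thus $Z^j(a)$ is induced by the action of $z_\chi$ on $M_x\otimes V_{\lambda_1}\otimes\dots\otimes V_{\lambda_j}$.

If $c=\langle\alpha_i^\vee,x\rangle$ is a non-negative integer, there is a homomorphism $M_x\to M_{s_ix}$ with $1_x\mapsto(\hbar e_i)^c1_{s_ix}$. On coinvariants it induces $(1-\hbar e_i)^c=B_i(-\alpha_i^\vee(a))$. It commutes with the action of $z_\chi$, so
\begin{equation}\label{EqCommuteReflect}
B_i(-\alpha_i^\vee(a))\,Z^j(a)=Z^j(s_ia)\,B_i(-\alpha_i^\vee(a)).
\end{equation}
Such pairs $(a,\hbar)$ are Zariski dense, so this identity always holds.

The module $M_x\otimes V_{\lambda_1}$ is induced from the module $1_x\otimes V_{\lambda_1}$ over the negative Borel subalgebra. Hence there is a homomorphism
\[
M_x\otimes V_{\lambda_1}\to M_{x+\lambda_1},\qquad
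1_x\otimes u\mapsto\langle v_{\lambda_1}^*,u\rangle1_{x+\lambda_1}.
\]
On coinvariants it induces $v_{\lambda_1}^*\otimes\mathrm{id}$. For $j\ge1$ we get
\begin{equation}\label{EqCommuteStrip}
(v_{\lambda_1}^*\otimes\mathrm{id})\,Z^j(a)
=Z^{j-1}(a+\hbar\lambda_1)\,(v_{\lambda_1}^*\otimes\mathrm{id}),
\end{equation}
where $Z^{j-1}$ refers to the sequence $(\lambda_2,\dots,\lambda_l)$.

\smallskip\noindent\textbf{Extremal points.}
We claim that for every extremal $q$
\begin{equation}\label{EqEigen}
\phi_q\circ Z_\chi^j=\chi\bigl(a+\hbar\Sigma_j(q)\bigr)\phi_q .
\end{equation}
For $j=0$ this holds because $Z_\chi^0=\chi(a)$. Let $j\geq1$. By \eqref{EqReflect}, \eqref{EqCommuteReflect} and the invariance of $\chi$, the claim for $s_iq$ implies the claim for $q$. So we may assume that $q_1=\lambda_1$. Then \eqref{EqStrip} and \eqref{EqCommuteStrip} reduce the claim to the case $j-1$, and induction proves it.

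By \eqref{EqCharacteristic} and \eqref{EqEigen}, the two sides of the first formula agree at all extremal points. For minuscule $\ul$ this finishes the proof, by localization.

\smallskip\noindent\textbf{Arbitrary coweights.}
Let $U,U'$ be any representations. The characteristic class pulled back from the first factor of $\Gr\,\widetilde\times\,\Gr$ acts on
\[
\HH^*_\T(\F_U\,\widetilde\boxtimes\,\F_{U'})=\HH_\T^*(\F_{U\otimes U'})
=\bS(R\otimes U\otimes U').
\]
Formula \eqref{EqZ}, with two factors and $j=1$, also defines an operator on $R\otimes U\otimes U'$. Let $D_{U,U'}$ be the difference of these two operators. It is natural in $U$ and $U'$. If $U$ is the product of the first $j$ factors of $V$ and $U'$ is the product of the others, then by the projection formula $D_{U,U'}$ is the difference of the two sides in the theorem. In that case we have shown that $\phi_q\circ D_{U,U'}=0$ for all extremal $q$. We now deduce that $D_{U,U'}=0$ for all $U,U'$.

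Take $\theta\in U[\nu]^*$. Applying Lemma~\ref{LemPRV} to $U^*$ and dualizing, we get a morphism
\[
g\colon U\to V_\xi\otimes V_{\xi-\nu}^*,\qquad
(v_\xi^*\otimes v_{\xi-\nu})\circ g=\theta .
\]
The second factor is irreducible with lowest weight $\nu-\xi$, so $q=(\xi,\nu-\xi)$ is an extremal point of the corresponding convolution variety. The functional $\phi_q\circ g$ vanishes on $U[\nu']$ unless $\nu'\ge\nu$. By \eqref{EqStrip} and \eqref{EqExtremal}, on $U[\nu]$ it is a non-zero rational multiple of $\tau_\xi(E_{\nu-\xi})\,\theta$. Let $\theta$ run over a weight basis of $U^*$. By triangularity we obtain $\dim U$ functionals $\phi_q\circ g$ that are linearly independent over $\Q[\mathfrak a]$ modulo $\hbar$.

Choose functionals $\phi_{q'}\circ g'$ for $U'$ in the same way. The concatenation $(q,q')$ is an extremal point of a convolution variety with four steps. By \eqref{EqModH},
\[
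\phi_{(q,q')}\circ(g\otimes g')\equiv(\phi_q\circ g)\otimes(\phi_{q'}\circ g')\mod\hbar .
\]
So the functionals on the left form a basis of $(U\otimes U')^*$ over the fraction field of $R$. By naturality each of them vanishes on the image of $D_{U,U'}$. Hence $D_{U,U'}=0$.
\end{proof}

\subsubsection{Divisors}

Let $\LL_j$ be the pullback of $\OO(1)$ by $L_j$, with the equivariant structure of \cite[Appendix A]{Da1}. Its weight at $q$ is $K(\Sigma_j(q),a)+\frac\hbar2K(\Sigma_j(q),\Sigma_j(q))$. For each positive coroot $\alpha$ choose root vectors $e_\alpha,f_\alpha\in\mathfrak g^\vee$ with $[e_\alpha,f_\alpha]=\alpha^\vee$.

\begin{corollary}\label{CorDivisor}
Let $\ul$ be arbitrary, and let $v\in V[\mu]$ have total weight $\sigma$ in the first $j$ factors. Then $c_1^\T(\LL_j)\cup\Stab(v)$ equals
\[
\Stab\Bigl[\Bigl(K(\sigma,a)+\frac\hbar2K(\sigma,\sigma)
-\hbar\sum_{\alpha>0}\frac{K(\alpha,\alpha)}2\,f_\alpha^{[1,j]}e_\alpha^{[j+1,l]}\Bigr)v\Bigr].
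\]
\end{corollary}

\begin{proof}
Take $\chi(a)=K(a,a)/2$. The classes $\hbar\,c_1^\T(\LL_j)$ and $\chi(\PP_j)-\chi(a)$ have the same restrictions to fixed points. They therefore differ by torsion and act equally on the free module $\IH_\T^*(X)$. On a vector of weight $\nu$, the Casimir element $z_\chi$ acts by $\chi(\nu-\rho)+\sum_{\alpha>0}\frac{K(\alpha,\alpha)}2e_\alpha f_\alpha$. Since $f_\alpha1_x=0$, formula \eqref{EqZ} gives
\[
\overline Z{}_\chi^{\,j}v=\chi(a+\hbar\sigma)v
+\hbar^2\sum_{\alpha>0}\frac{K(\alpha,\alpha)}2
\bigl(e_\alpha^{[1,j]}-e_\alpha^{[1,l]}\bigr)f_\alpha^{[1,j]}v .
\]
Subtract $\chi(a)v$ and divide by $\hbar$.
\end{proof}

For minuscule $\ul$ this is the main theorem of \cite{Da1}. The signs that appear there are the matrix coefficients of $f_\alpha\otimes e_\alpha$ in the basis $v_p$.

\subsubsection{Products of stable envelopes}

Let all $\lambda_j$ be minuscule, so that $Y$ is smooth. Fix a word whose $j$th block is a reduced word for the shortest element taking $\lambda_j$ to $w_0\lambda_j$. Then $N=\dim Y$. Put
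\[
b_k=\alpha_{i_k}^\vee+\hbar\langle\alpha_{i_k}^\vee,\lambda_1+\dots+\lambda_{j(k)-1}\rangle
+\sum_{k'<k}\langle\alpha_{i_k}^\vee,\alpha_{i_{k'}}\rangle\,y_{k'} .
\]
Modulo the relations $y_k^2=-b_ky_k$, every $F\in R[y_1,\dots,y_N]$ is a unique $R$-linear combination of square-free monomials. Let $\Top(F)$ be the coefficient of $y_1\cdots y_N$.

We use the polynomials $\Phi_p$ of this word. To define $\Phi_r^-$, insert a reduced word $(n_1,\dots,n_M)$ for $w_0$ at the beginning of the first block. Form $\Phi_{w_0r}$ for the longer word, and replace the $k$th new variable by the positive root $w_0s_{n_1}\cdots s_{n_k}\alpha_{n_k}^\vee$. The result is $\Phi^-_r\in R[y_1,\dots,y_N]$.

\begin{theorem}\label{ThmProducts}
For all fixed points $p,p'$ of $Y$,
\[
\bS(v_p)\cup\bS(v_{p'})=\sum_{r\in Y^\A}\Top\bigl(\Phi_p\Phi_{p'}\Phi_r^-\bigr)\,\bS(v_r).
\]
For $p,p'\in X^\A$,
\[
E_\mu\,\Stab(p)\cup\Stab(p')=\sum_{r\in X^\A}\Top\bigl(\Phi_p\Phi_{p'}\Phi_r^-\bigr)\Stab(r).
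\]
\end{theorem}

\begin{proof}
The product $\bS(v_p)\cup\bS(v_{p'})$ is supported on $m^{-1}(\overline{\Attr}_{|p|})$, so only points $r$ with $|r|\le|p|$ occur in its expansion. The second formula thus follows from the first by Proposition~\ref{PropSlice}.

\smallskip\noindent\textbf{The dual basis.}
Put $\bS_r^-=w_0\cdot\bS(v_{w_0r})$. We claim that $\int_Y\bS(v_p)\cup\bS_r^-=\delta_{p,r}$. By \eqref{EqVanishing}, a point $q$ contributes to the localization formula only if $|r|\le|q|\le|p|$. The integral is a polynomial of degree $\langle\rho^\vee,|r|-|p|\rangle$. So it vanishes unless $|r|=|p|$, and then it can be computed modulo $\hbar$. By \eqref{EqModH}, a contributing point now satisfies $r_j\le q_j\le p_j$ for all $j$, so $r=q=p$. At this point the two classes restrict to the products of the repelling and the attracting weights of $T_pY$. The contribution is $1$, which proves the claim.

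It remains to show that
\begin{equation}\label{EqTriple}
\int_Y\bS(v_p)\cup\bS(v_{p'})\cup\bS_r^-=\Top(F),\qquad F=\Phi_p\Phi_{p'}\Phi_r^- .
\end{equation}

\smallskip\noindent\textbf{Subwords.}
For $J\subset\{1,\dots,N\}$, the letters in $J$ form a word for a unique fixed point $q(J)$. Let $y_k(J)$ be the affine root of this word at $k\in J$, and put $y_k(J)=0$ for $k\notin J$. Since $(0)_n=0$ for $n>0$, Corollary~\ref{CorSubwords} gives
\[
\bS(v_p)|_{q(J)}=\Phi_p(y(J)),\qquad \bS_r^-|_{q(J)}=\Phi_r^-(y(J)).
\]
For the second equality, note that inserting the word for $w_0$ produces a word for $w_0q(J)$, with roots $w_0y_k(J)$ at the positions $k\in J$.

Let $\pi_k$ be the ordered product of the $s_{i_{k'}}$ with $k'\in J$, $k'<k$, in which $\tau_{\lambda_j}$ is inserted after each block $j<j(k)$. Moving the shifts to the left shows that $y_k(J)=-\pi_k\alpha_{i_k}^\vee$ for $k\in J$. By induction on $k$, every weight $\gamma^\vee$ satisfies
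\[
\pi_k\gamma^\vee=\gamma^\vee+\hbar\langle\gamma^\vee,\lambda_1+\dots+\lambda_{j(k)-1}\rangle
+\sum_{k'<k}\langle\gamma^\vee,\alpha_{i_{k'}}\rangle\,y_{k'}(J).
\]
Hence $b_k(y(J))=\pi_k\alpha_{i_k}^\vee$. Define $t_k(J)=\pi_k\alpha_{i_k}^\vee$ for $k\notin J$ and $t_k(J)=-\pi_k\alpha_{i_k}^\vee$ for $k\in J$. Then
\begin{equation}\label{EqTop}
\Top(F)=\sum_J\frac{F(y(J))}{t_1(J)\cdots t_N(J)} .
\end{equation}
Indeed, write $F\equiv F_0+F_1y_N$ modulo $y_N^2+b_Ny_N$, with $F_0,F_1$ independent of $y_N$. The two choices for the last letter contribute $F_0/b_N-(F_0-F_1b_N)/b_N=F_1$. Now repeat with $F_1$ and the preceding letter.

\smallskip\noindent\textbf{Localization.}
The $j$th block defines a birational Bott--Samelson map onto the flag variety $\Gr^{\lambda_j}$, with base point $[\lambda_j]$. The fixed points of the source are the subsets $J'$ of the block. The $k$th tangent weight at $J'$ is $\bigl(\prod_{k'\in J',\,k'\le k}s_{i_{k'}}\bigr)\alpha_{i_k}^\vee$. As the map has degree one, the inverse Euler classes of the fixed points over $[\nu]$ add up to $1/e(T_{[\nu]}\Gr^{\lambda_j})$.

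Fix $q$ and the part of $J$ in the earlier blocks, and let $w$ be the product of its reflections. Apply $\tau_{\Sigma_{j-1}(q)}w$ to the last identity with $\nu=w^{-1}q_j$. The tangent weights become the $t_k(J)$, and the value of the sum does not depend on $w$. Summing over the blocks from the last to the first, we get
\[
\sum_{J:\ q(J)=q}\frac1{t_1(J)\cdots t_N(J)}
=\prod_{j=1}^l\frac1{\tau_{\Sigma_{j-1}(q)}\,e(T_{[q_j]}\Gr^{\lambda_j})}
=\frac1{e(T_qY)} .
\]
So \eqref{EqTop} is the localization formula for the integral \eqref{EqTriple}.
\end{proof}

\begin{remark}
Theorem~\ref{ThmProducts} uses the smoothness of $Y$. For a resolved $X$ with non-minuscule $\ul$, the structure constants follow from Theorem~\ref{ThmRestriction} by localization on $X$, but that expression has denominators.
\end{remark}

\begin{remark}
Our formulas are not free of cancellation, and in general no polarization gives the off-diagonal divisor coefficients a common sign. Take $\G=\mathbf{PSL}_3$, $\ul=(\omega_1,\omega_2,\omega_1)$ and $\mu=\omega_1$. Write $abc$ for the standard vector $x_a\otimes x_b^*\otimes x_c$. Apply Corollary~\ref{CorDivisor} to $\LL_1\otimes\LL_2$ and divide the off-diagonal entries by $-\hbar$. The three entries joining $111,221,331$ are $-1,-1,-1$. The three entries joining $122,111,221$ are $-1,-1,2$. The two products have opposite signs and do not change when basis vectors change sign.
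\end{remark}

\appendix
\section{\texorpdfstring{$\T$}{T}-equivariant geometry}\label{SecAppendix}

\subsection{Restriction to a slice}

\begin{proof}[Proof of Proposition~\ref{PropSlice}]
The unipotent group $\mathbf H=\G(\OO)\cap t^\mu\G_1t^{-\mu}$ has $\T$-weights $\alpha^\vee+n\hbar$ with $0\le n<\langle\alpha^\vee,\mu\rangle$. For a Schubert variety $\overline{\Gr^\lambda}$ containing $[\mu]$, the action map
\[
\mathbf H\times(\Gr_\mu\cap\overline{\Gr^\lambda})\to\overline{\Gr^\lambda}
\]
is an open embedding. For dominant $\mu$ this is the standard product decomposition \cite[Lemma 7.3.10]{Ku}, and the other cases follow by the action of $W$. Since $m$ is $\G(\OO)$-equivariant, we obtain a $\T$-equivariant open embedding
\begin{equation}\label{EqChart}
\mathbf H\times X\hookrightarrow Y,
\end{equation}
on which $\IC_Y$ becomes $\Q[\dim\mathbf H]\boxtimes\IC_X$.

(1) The map $m$ is proper and loop rotation contracts $m(X)$ to $[\mu]$. So, up to a shift, $\IH^*_\T(X)$ is the equivariant cohomology of the stalk of $\F_V$ at $[\mu]$. The stalks of intersection complexes of Schubert varieties have cohomology in one parity, so this module is free. If $\overline{\Attr}_\nu$ meets $\Gr_\mu$, the same contraction gives $[\mu]\in\overline{\Attr}_\nu$, that is, $\mu\le\nu$. This proves the vanishing.

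(2) The image of \eqref{EqChart} is the preimage of an invariant open neighborhood of $[\mu]$, so it contains $m^{-1}(\Attr_\mu)$. In this chart $m^{-1}(\Attr_\mu)=\mathbf H^+\times X^+$, where $\mathbf H^+\subset\mathbf H$ is the attracting subgroup. The Euler class of its normal bundle is $E_\mu$, and
\[
2\operatorname{codim}\mathbf H^+-\dim\mathbf H=d_\mu .
\]
The external product with the Thom class of $\mathbf H^+$ therefore gives
\[
\HH^{*}_{\T,X^+}(\IC_X)\xrightarrow{\ \sim\ }
\HH^{*+d_\mu}_{\T,\Attr_\mu}(\F_V)=R\otimes V[\mu].
\]
Define $\Stab$ by inverting this map and forgetting supports. Restriction of the Thom class to the identity of $\mathbf H$ gives $\bS(v)|_X=E_\mu\Stab(v)$. Uniqueness follows from freeness. Since $X^+$ contains all fixed points, forgetting supports is an isomorphism after localization. In particular it is injective on the free module $R\otimes V[\mu]$, whose part of degree $0$ is $V[\mu]$.
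\end{proof}

\subsection{The first and the last step}

\begin{proof}[Proof of Proposition~\ref{PropSteps}]
(1) The unit class is a morphism $\Q[\dim\Gr^\lambda]\to\F_{V_\lambda}$ on $\overline{\Gr^\lambda}$, equivariant for $\G(\OO)$ and loop rotation. Combined with pullback along $(L_1,L_2)\mapsto L_1$, it gives an $R$-linear $W$-equivariant map
\[
P\colon\HH^*_\T(\F_U)\to\HH^{*+d_\lambda}_\T(\F_U\,\widetilde\boxtimes\,\F_{V_\lambda}).
\]
If $L_1\in\overline{\Attr}_\nu$, then $L_2\in\overline{\Attr}_{\nu+\lambda}$, because $\overline{\Gr^\lambda}\subset\overline{\Attr}_\lambda$. So for $u\in U[\nu]$ the class $P\bS(u)$ has degree $d_{\nu+\lambda}$ and is supported on $\overline{\Attr}_{\nu+\lambda}$.

Non-equivariantly, $P$ extends over the fusion family. Off the diagonal it is the ordinary pullback to a product, $u\mapsto u\otimes v_\lambda$. By constancy it is the same map on the diagonal. Lemma~\ref{LemSplitting} now gives $P\bS(u)=\bS(u\otimes v_\lambda)$.

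(2) Put $\lambda=\lambda_1$ and $U=V_{\lambda_2}\otimes\dots\otimes V_{\lambda_l}$. Consider the embedding
\[
\iota\colon\Gr\to\Gr\,\widetilde\times\,\Gr,\qquad L\mapsto([\lambda],t^\lambda L).
\]
It pulls $\F_{V_\lambda}\,\widetilde\boxtimes\,\F_U$ back to $\F_U[\dim\Gr^\lambda]$. For $(h,z)\in\T$ we have $(h,z)\,\iota(L)=\iota\bigl((h\lambda(z),z)L\bigr)$. So $\iota$ induces a semilinear pullback in equivariant cohomology, and
\[
\gamma|_{(\lambda,q')}=\tau_\lambda\bigl((\iota^*\gamma)|_{q'}\bigr).
\]
If $v\in V[\nu]$, then $\iota^*\bS(v)$ has degree $d_{\nu-\lambda}$ and is supported on $t^{-\lambda}\overline{\Attr}_\nu=\overline{\Attr}_{\nu-\lambda}$.

The embedding $\iota$ extends over the fusion family with coordinates $(x_1,x_2)$ if we replace $t^\lambda$ by $(t-x_1)^\lambda$. For $x_1\ne x_2$ it is the inclusion of $\{[\lambda]\}\times\Gr$, up to an element of the connected group $\A(\OO)$. Hence non-equivariantly $\iota^*=v_\lambda^*\otimes\mathrm{id}$. By Lemma~\ref{LemSplitting}, $\iota^*\bS(v)=\bS((v_\lambda^*\otimes\mathrm{id})v)$, which gives \eqref{EqStrip}.
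\end{proof}

\subsection{Generation of the cohomology}

\begin{proof}[Proof of Proposition~\ref{PropGeneration}]
By \cite[Theorem 1]{BF}, the $\G\times\mathbb{C}^\times_\hbar$-equivariant cohomology of each component of $\Gr$ is the ring of functions on the deformation to the normal cone of the diagonal in $(\mathfrak a/W)^2$. The two factors correspond to the equivariant parameters and to the characteristic classes of the tautological bundle. After inverting $\hbar$, these generate the ring.

The variety $Y$ is a tower of fibrations, and $L_j$ embeds the $j$th fiber in $\Gr$ as a translate of $\overline{\Gr^{\lambda_j}}$. By the Schubert cell decomposition, $\HH^*(\Gr)$ surjects onto the cohomology of this fiber. The Leray--Hirsch theorem gives the first statement.

Let the $\lambda_j$ be minuscule. Then $X$ is smooth and has the cohomology of the projective fiber $m^{-1}([\mu])$, so its cohomology is pure. By \eqref{EqChart}, $\mathbf H\times X$ is open in the smooth projective variety $Y$. The image of $\HH^k(Y)$ in $\HH^k(\mathbf H\times X)=\HH^k(X)$ is the part of weight $k$ \cite[3.2.17]{De}, which is everything. All classes on $Y$ have equivariant lifts by Lemma~\ref{LemSplitting}. The Leray--Hirsch theorem for the Borel construction of $X$ gives the second statement.
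\end{proof}

\begin{thebibliography}{KWWY}

\bibitem[AJS]{AJS} H.~H.~Andersen, J.~C.~Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

\bibitem[BF]{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008), arXiv:0707.3799.

\bibitem[Bi]{Bi} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999).

\bibitem[BR]{BR} T.~M.~Botta and R.~Rim\'anyi, \emph{Hall algebra multiplication for stable envelopes on bow varieties}, arXiv:2504.14428.

\bibitem[BrF]{BrF} A.~Braverman and M.~Finkelberg, \emph{Dynamical Weyl groups and equivariant cohomology of transversal slices on affine Grassmannians}, Math. Res. Lett. 18 (2011).

\bibitem[Da1]{Da1} I.~Danilenko, \emph{Stable envelopes for slices of the affine Grassmannian}, arXiv:2210.09967.

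\bibitem[Da2]{Da2} I.~Danilenko, \emph{Quantum differential equation for slices of the affine Grassmannian}, arXiv:2210.17061.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Du]{Du} H.~Duan, \emph{Multiplicative rule of Schubert classes}, Invent. Math. 159 (2005).

\bibitem[FK]{FK} S.~Fomin and A.~N.~Kirillov, \emph{Universal exponential solution of the Yang--Baxter equation}, Lett. Math. Phys. 37 (1996).

\bibitem[GR]{GR} V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015), arXiv:1306.6754.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory 8 (2014).

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

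\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[N]{N} H.~Nakajima, \emph{Lectures on perverse sheaves on instanton moduli spaces}, IAS/Park City Math. Ser. 24 (2017).

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).

\bibitem[RTV]{RTV} R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, \emph{Partial flag varieties, stable envelopes, and weight functions}, Quantum Topol. 6 (2015).

\bibitem[Su1]{Su1} C.~Su, \emph{Restriction formula for stable basis of the Springer resolution}, Selecta Math. 23 (2017).

\bibitem[Su2]{Su2} C.~Su, \emph{Structure constants for Chern classes of Schubert cells}, Math. Z. 298 (2021).

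\bibitem[Wi]{Wi} M.~Willems, \emph{Cohomologie \'equivariante des tours de Bott et calcul de Schubert \'equivariant}, J. Inst. Math. Jussieu 5 (2006).

\bibitem[YZ]{YZ} Z.~Yun and X.~Zhu, \emph{Integral homology of loop groups via Langlands dual groups}, Represent. Theory 15 (2011), arXiv:0909.5487.

\end{thebibliography}

\end{document}
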